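\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\W{\mathbb{W}}
\newcommand\mL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\Symp{Symp}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Iso{Iso}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[First-order rigidity among Polish groups]{Homeomorphism groups are first-order rigid among Polish groups}
\author{Claude}
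\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate which Polish groups can share the first-order theory of a homeomorphism group. We prove that one sentence in the language of groups picks out the homeomorphism groups of connected manifolds from among all uncountable Polish groups, and that the homeomorphism group of each compact connected manifold is the only uncountable Polish model of a single sentence. Under V=L, the homeomorphism group of any connected manifold is the only uncountable Polish model of its theory. These are special cases of theorems about a class of Polish groups which also contains diffeomorphism and symplectomorphism groups, the homeomorphism groups of the Cantor set and the Hilbert cube, profinite branch groups, ergodic full groups, and the automorphism group of Lebesgue measure. A subclass is axiomatized by one sentence among uncountable Polish groups if and only if it is definable in second-order arithmetic. Finally, we show that first-order rigidity of symplectomorphism groups is independent of ZFC already for the $4$--torus.
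\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the extent to which a large topological group, such as the homeomorphism group $\Homeo(M)$ of a manifold, is determined by its first-order theory as an abstract group. Kim, Koberda and de la Nuez Gonz\'alez~\cite{KKN} proved that if $M$ is compact, then a single sentence distinguishes $\Homeo(M)$ from the homeomorphism groups of all other compact manifolds. Hanson, Koberda, de la Nuez Gonz\'alez and Rosendal~\cite{HKNR} proved Rubin's conjecture~\cite{Rubin89} that, under V=L, the theory of $\Homeo(M)$ determines $M$ among all connected manifolds without boundary. They also showed that this fails in other models of ZFC. In these results, both groups under comparison are known beforehand to be homeomorphism groups of manifolds. We show that it is enough to know that the second one is an uncountable Polish group.

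All manifolds will be connected, Hausdorff, second countable and of positive dimension, and they may have boundary. We give $\Homeo(M)$ the compact-open topology, which is Polish. Formulae are in the language $\mL$ of groups, so they cannot mention the topology.

Every infinite group is elementarily equivalent to a countable one, and countable discrete groups are Polish, so these must be set aside. We call a class of uncountable Polish groups \emph{finitely axiomatizable} if it consists of the uncountable Polish models of one $\mL$--sentence. We say the same of a group if its topological isomorphism class is finitely axiomatizable. An uncountable Polish group $G$ is \emph{Polish rigid} if every uncountable Polish group elementarily equivalent to $G$ is topologically isomorphic to $G$.

Our first result is a theorem of ZFC:

\begin{thm}\label{thm:manifolds}
There is an $\mL$--sentence which holds in an uncountable Polish group $H$ if and only if $H$ is topologically isomorphic to the homeomorphism group of a manifold. Moreover, $\Homeo(M)$ is finitely axiomatizable for every compact manifold $M$.
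\end{thm}

For noncompact manifolds, we obtain a strong form of Rubin's conjecture:

\begin{thm}\label{thm:manifolds-L}
Assume {\rm V=L}. Then $\Homeo(M)$ is Polish rigid for every manifold $M$.
\end{thm}

The reason behind these theorems has little to do with manifolds. If $G$ acts on a space $X$ and $U\subseteq X$, let $G_U$ be the subgroup fixing $X\setminus U$ pointwise. The action is \emph{topologically transitive} if for all nonempty open $U,V$ there is a $g$ with $gU\cap V\neq\varnothing$. We write $\Aut(\lambda)$ for the group of transformations of $[0,1]$ preserving Lebesgue measure, with the weak topology. The \emph{full group} $[T]$ of $T\in\Aut(\lambda)$ consists of the transformations which move almost every point within its $T$--orbit.

\begin{defn}\label{def:P}
Let $\cP$ be the class of Polish groups $G$ of one of the following two types.
\begin{itemize}
\item[(T)] $G$ has a faithful, continuous, topologically transitive action on a nonempty Polish space, and $G_U$ is uncountable for every nonempty open set $U$.
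\item[(M)] $G$ has a continuous injective homomorphism to $\Aut(\lambda)$ whose image contains the full group of an ergodic transformation.
\end{itemize}
\end{defn}

Type (T) includes $\Homeo(M)$, the groups $\Diff^k(M)$ for $1\leqslant k\leqslant\infty$, the groups of symplectomorphisms, and the groups of volume-preserving diffeomorphisms in dimension at least two. It also includes many totally disconnected groups, among them all closed weakly branch groups of automorphisms of rooted trees.

Polish groups can be coded by reals. We call a class of Polish groups \emph{definable} if its set of codes is definable without parameters in second-order arithmetic; see Section~\ref{sec:def}. Finitely axiomatizable classes are easily seen to be definable. Our main result is that within $\cP$ there is no other restriction.

\begin{thm}\label{thm:main}
Let $\cC\subseteq\cP$ be closed under topological isomorphism. Then $\cC$ is finitely axiomatizable if and only if it is definable. In particular, $\cP$ itself is finitely axiomatizable.
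\end{thm}

\begin{cor}\label{cor:examples}
Each of the following groups is the only uncountable Polish model of a single sentence:
\begin{enumerate}
\item $\Diff^k(M)$, for $M$ a closed smooth manifold and $1\leqslant k\leqslant\infty$;
\item the homeomorphism groups of the Cantor set and of the Hilbert cube;
\item $\Aut(\Q,<)$, and the automorphism group of a regular tree of finite degree at least three;
\item $\Aut(\lambda)$, and the full group of an ergodic transformation with its uniform topology;
\item the automorphism group of the rooted binary tree, and the closure in it of the first Grigorchuk group.
\end{enumerate}
\end{cor}

For groups which are not definable, constructibility plays the same role as in~\cite{HKNR}:

\begin{thm}\label{thm:L}
Assume {\rm V=L}, and let $G\in\cP$. Then $G$ is Polish rigid. Moreover, two finite tuples in $G$ have the same type if and only if an automorphism of $G$ carries one to the other.
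\end{thm}

Without any hypothesis beyond ZFC, we have:

\begin{thm}\label{thm:zfc}
Let $G\in\cP$.
\begin{enumerate}
\item $G$ is the only uncountable Polish model of some $L_{\omega_1\omega}$ sentence.
\item If $H$ is an uncountable Polish group, then every elementary embedding $H\to G$ or $G\to H$ is a topological isomorphism.
\end{enumerate}
\end{thm}

When $G$ is compact, the competing groups need not even be metrizable. The next result shows, for instance, that the groups in Corollary~\ref{cor:examples}(5) are finitely axiomatizable among profinite groups in the sense of Nies, Segal and Tent~\cite{NST}.

\begin{thm}\label{thm:compact}
Let $G$ be a compact group of type {\rm(T)} whose isomorphism class is definable. Then $G$ is, up to topological isomorphism, the only compact Hausdorff model of some sentence.
\end{thm}

By~\cite{HKNR}, the hypothesis V=L cannot be removed from Theorem~\ref{thm:manifolds-L}, though the counterexamples are necessarily noncompact. In symplectic geometry, compactness does not help. Let $\mathsf{PBP}$ be the statement that all projective sets have the Baire property, which is consistent with ZFC~\cite{Shelah84}.

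\begin{thm}\label{thm:symp}
Assume $\mathsf{PBP}$. There are translation-invariant symplectic forms $\omega,\omega'$ on the torus $T^4$ such that $\Symp(T^4,\omega)$ and $\Symp(T^4,\omega')$ are elementarily equivalent but not isomorphic.
\end{thm}

Under V=L there are no such forms, by Theorem~\ref{thm:L}.

Results in the style of Theorem~\ref{thm:manifolds} are familiar for finitely generated groups~\cite{Nies,ALM,Lasserre} and for profinite groups~\cite{NST}. For finitely generated groups, a standard method, due to Khelif, is bi-interpretation with arithmetic; see~\cite{Nies}. For large transformation groups, the earlier results known to us compare a group with other members of the same family: automorphism groups of chains in~\cite{GH}, automorphism groups of Boolean algebras in~\cite{RS}, and homeomorphism or diffeomorphism groups of manifolds in~\cite{KKN,KKN2,HKNR}. Second-order arithmetic was interpreted in $\Homeo(M)$ in~\cite{KKN}, and evaluation of words was shown to be definable in certain groups of homeomorphisms of manifolds in~\cite{KN}. Those arguments use balls and connected components, which a group in $\cP$ need not have.

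Our proof has two steps. In Section~\ref{sec:arith}, we start from Rubin's definition of supports and interpret second-order arithmetic uniformly in all groups of $\cP$, in such a way that group elements are named by reals. The main device is a first-order test for whether two finite paths in Schreier graphs spell the same word. In Section~\ref{sec:polish}, we show that if an arbitrary uncountable Polish group satisfies finitely many of the resulting sentences, then the arithmetic it interprets is the standard one. Here completeness of the group supplies infinite products, and these code the set of standard integers. The group can then read off its own isomorphism type.

\section{Definability in second-order arithmetic}\label{sec:def}

A \emph{real} is a subset of $\N$, or of some $\N^k$ via a recursive pairing function $\langle\cdot,\cdot\rangle$. Second-order arithmetic is the structure $(\N,2^{\N},0,1,+,\times,\in)$. Polish spaces, their points, their open and analytic subsets, and continuous maps between them are coded by reals in the usual way; see~\cite{Mosch} or~\cite[Section 2]{HKNR}.

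Let $G$ be an infinite Polish group. Choose a complete compatible metric on $G$ and an enumeration of a countable dense subgroup. A real $r$ coding the multiplication table and the metric of this subgroup will be called a \emph{presentation} of $G$. From $r$ one recovers a copy $G_r$ of $G$, whose elements are equivalence classes of Cauchy sequences, multiplied termwise. The set of presentations, and the equality, multiplication and metric of $G_r$, are definable in second-order arithmetic, uniformly in $r$. A class $\cC$ of infinite Polish groups, closed under topological isomorphism, is \emph{definable} if $\{r\mid G_r\in\cC\}$ is definable without parameters.

\begin{lem}\label{lem:definable}
The following classes are definable:
\begin{enumerate}
\item the uncountable Polish models of a given sentence;
\item the class $\cP$;
\item the homeomorphism groups of manifolds, and those of compact manifolds;
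\item the isomorphism class of an infinite Polish group which, together with a compatible metric, is interpreted without parameters in second-order arithmetic.
\end{enumerate}
\end{lem}

\begin{proof}
A Polish group is uncountable if and only if it is not discrete, and quantifiers over $G_r$ are quantifiers over reals. This gives (1). The spaces, actions and homomorphisms whose existence is required in (2) and (4) are coded by reals, and the conditions imposed on them quantify only over reals.

For (3), we say that there is a Polish space $M$ which is a (compact) manifold, and a continuous faithful action of $G_r$ on $M$ which induces every homeomorphism. Charts and homeomorphisms are coded by reals. The resulting bijection $G_r\to\Homeo(M)$ is a continuous homomorphism of Polish groups, and so is a topological isomorphism.
\end{proof}

\section{Supports and topological preliminaries}

\subsection{Supports}
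In this section and the next, $\Omega$ is the Stone space of a nontrivial complete Boolean algebra. Thus $\Omega$ is compact and Hausdorff, closures of open sets are clopen, and disjoint open sets have disjoint closures. For clopen sets $U_i$, we write $\bigvee U_i$ for the closure of their union and $\bigwedge U_i$ for the interior of their intersection. The \emph{support} of a homeomorphism $g$ is $\supp g=\{x\mid gx\neq x\}$. We work with $\Omega$ because of the following fact.

\begin{lem}[Frol\'\i k~\cite{Frolik}]\label{lem:frolik}
The support of a homeomorphism $g$ of $\Omega$ is clopen. Hence two homeomorphisms which agree at a point agree near that point.
\end{lem}

\begin{proof}
By Zorn's Lemma, there is a maximal clopen set $U$ with $gU\cap U=\varnothing$. Every point of $V=g^{-1}U\cup U\cup gU$ is moved by $g$. If a point outside $V$ were moved, it would have a clopen neighborhood $O$ disjoint from $V$ and from $gO$. Then $U\cup O$ would contradict maximality. So $\supp g=V$.
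\end{proof}

A group $G$ of homeomorphisms of $\Omega$ is \emph{locally moving} if $G_U\neq1$ for all nonempty clopen $U$.

\begin{lem}\label{lem:closed}
Let $G$ be locally moving, and let $U,V$ be clopen.
\begin{enumerate}
\item An element $g$ centralizes $G_U$ if and only if $\supp g\cap U=\varnothing$. In particular, $G_U$ is the centralizer of $G_{\Omega\setminus U}$, and has trivial center.
\item The sets $G_U$ and $\{g\mid gU\cap V=\varnothing\}$ are closed in every Hausdorff group topology on $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Elements with disjoint supports commute. If $g$ moves a point of $U$, choose a nonempty clopen $O\subseteq U$ with $gO\cap O=\varnothing$, and $1\neq f\in G_O$. Then $gfg^{-1}\neq f$. This proves (1). It follows that $gU\cap V=\varnothing$ if and only if $gG_Ug^{-1}$ commutes with $G_V$, which gives (2).
\end{proof}

The following is the only result of Rubin's theory that we need. The formula is given explicitly in~\cite[Proposition 2.1]{BEM}.

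\begin{thm}[Rubin~\cite{Rubin96}]\label{thm:rubin}
There is an $\mL$--formula which, in every locally moving group, holds of $(g,f)$ if and only if $\supp g\subseteq\supp f$.
\end{thm}

\subsection{Perturbations and infinite products}
In this subsection, $G$ is a Polish group acting faithfully on $\Omega$, and $G_U$ is uncountable for all nonempty clopen $U$. By Lemma~\ref{lem:closed}, each such $G_U$ is a nondiscrete Polish group. The next lemma adapts an argument of Ab\'ert~\cite{Abert}.

\begin{lem}\label{lem:free}
Let $V\subseteq U$ be nonempty clopen sets. Let $c_n\cdots c_1$ be a reduced word in $a^{\pm1},b^{\pm1}$, and write $w_j=c_j\cdots c_1$. Then there is a dense set of pairs $(a,b)\in G_U\times G_U$ for which some $x\in V$ has $w_0x,\ldots,w_nx$ all distinct.
\end{lem}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. In a given open set of pairs, choose $(a,b)$, together with $x\in V$, such that $w_0x,\ldots,w_{n-1}x$ are distinct. We may suppose that $w_nx=w_jx$ for some $j<n$. Choose a clopen neighborhood $O\subseteq V$ of $x$ such that $w_0O,\ldots,w_{n-1}O$ are pairwise disjoint and $w_n=w_j$ on $O$.

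Let $1\neq f\in G_O$, and put $f'=w_{n-1}fw_{n-1}^{-1}$, which is supported in $w_{n-1}O$. Change one of the two generators so that the letter $c_n$ takes the value $c_nf'$. If $f$ is close to $1$, the new pair lies in the given open set.

For $i<n$, the $i^{th}$ letter maps $w_{i-1}O$ onto $w_iO$, and we claim that this map is unchanged. If that letter is $c_n$, this holds because $w_{i-1}O$ misses $\supp f'$. If it is $c_n^{-1}$, then $i\neq n-1$ since the word is reduced, and so $w_iO$ misses $\supp f'$. Therefore the new trajectory of $y\in O$ is, in terms of the old values,
\[w_0y,\ \ldots,\ w_{n-1}y,\ w_jfy.\]
These points are distinct whenever $fy\neq y$.
\end{proof}

\begin{lem}\label{lem:product}
Let $O_0,O_1,\ldots$ be pairwise disjoint clopen sets, and let $T_n$ be dense in $G_{O_n}$. There are $u_n\in T_n$ and $u\in G$ such that $u$ agrees with $u_n$ on $O_n$ for all $n$.
\end{lem}

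\begin{proof}
Choose each $u_n$ so close to $1$ that the products $u_0\cdots u_n$ form a Cauchy sequence in a complete metric, and let $u$ be the limit. All but finitely many of these products lie in the closed set $u_nG_{\Omega\setminus O_n}$, and so $u$ does too.
\end{proof}

\subsection{The groups in \texorpdfstring{$\cP$}{P}}
We call an action of a Polish group $G$ by homeomorphisms of $\Omega$ \emph{admissible} if it is faithful and topologically transitive, and every clopen set is the support of an element of $G$. No continuity in $G$ is required. In this situation $\Omega$ has no isolated points, so every nonempty clopen set $U$ contains infinitely many disjoint nonempty clopen sets. Taking joins, we see that $U$ has uncountably many clopen subsets. Hence $G_U$ is uncountable, and the preceding lemmas apply.

A \emph{$\pi$--base} is a family of nonempty clopen sets such that every nonempty open set contains one of them.

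\begin{prop}\label{prop:admissible}
Every $G\in\cP$ has an admissible action. For type {\rm(T)}, we may arrange that $\Omega$ has a countable $\pi$--base and that some element of $G$ has no periodic points in $\Omega$.
\end{prop}

\begin{proof}
For type (T), let $\Omega$ be the Stone space of the algebra of regular open subsets of the Polish space in question. These sets form a base of that space, so the action on $\Omega$ is faithful and topologically transitive, $\Omega$ has a countable $\pi$--base, and all the $G_U$ are uncountable.

Fix a nonempty clopen $U$. For $k\geqslant1$ and $V\subseteq U$ in the $\pi$--base, the set of $t\in G_U$ such that $t^k$ moves a point of $V$ is open by Lemma~\ref{lem:closed} and dense by Lemma~\ref{lem:free}. By the Baire Category Theorem, some $t$ lies in all these sets. The set of fixed points of $t^k$ in $U$ is clopen and contains no member of the $\pi$--base, so it is empty. Thus $\supp t=U$, and $t$ has no periodic points in $U$.

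For type (M), identify $G$ with a subgroup of $\Aut(\lambda)$ containing $[T]$, where $T$ is ergodic. Let $\Omega$ be the Stone space of the measure algebra. Ergodicity gives topological transitivity. A measurable set $A$ is the support of the first return map of $T$ to $A$, extended by the identity, and this map lies in $[T]$.
\end{proof}

From now on, each $G\in\cP$ carries the action just constructed. The next proposition follows the method of Kallman~\cite{Kallman85,Kallman86}. It shows that an abstract isomorphism from a Polish group to a member of $\cP$ is always topological.

\begin{prop}\label{prop:unique}
Every $G\in\cP$ has a unique Polish group topology.
\end{prop}

\begin{proof}
It suffices to find an injection of $G$ into a Polish space which is Borel for every Polish group topology. Indeed, the identity map between two such topologies then has a Borel graph, and Borel homomorphisms of Polish groups are continuous~\cite[9.10, 14.12]{Kechris}.

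For type (T), let $(V_n)$ be a $\pi$--base. The map
\begin{equation}\label{eq:pi}
\pi(g)=\{(m,n)\mid gV_m\cap V_n=\varnothing\}
\end{equation}
is injective. By Lemma~\ref{lem:closed}, it is Borel for every Hausdorff group topology.

For type (M), we use the inclusion in $\Aut(\lambda)$. Let $E,F$ be measurable, and let $U\subseteq E$ have measure $c$. The elements of $[T]$ supported in $E$ act transitively on the subsets of $E$ of measure $c$. Hence
\[\lambda(gE\cap F)\geqslant c\quad\Longleftrightarrow\quad\exists h\in G_E\;\;(ghU\subseteq F).\]
By Lemma~\ref{lem:closed}, this condition on $g$ is analytic in every Polish group topology. So the inclusion is a Baire measurable homomorphism, and is therefore continuous~\cite[9.10]{Kechris}.
\end{proof}

\section{Interpreting second-order arithmetic}\label{sec:arith}

Throughout this section, $G$ acts admissibly on $\Omega$. \emph{Uniformly definable} means definable by a parameter-free $\mL$--formula which does not depend on $G$. By Theorem~\ref{thm:rubin}, $G$ uniformly interprets the Boolean algebra of clopen sets, together with the action of $G$ on it and the map $g\mapsto\supp g$. In particular, we can say that two elements agree on a given clopen set. The relation
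\begin{equation}\label{eq:reach}
\exists n\geqslant0\quad g^nU\cap V\neq\varnothing
\end{equation}
is also uniformly definable. It holds if and only if every clopen $R\supseteq U$ with $gR\subseteq R$ meets $V$, as one sees by taking $R=\bigvee_{n\geqslant 0} g^nU$.

\subsection{Machines}
Let $\W$ be the set of finite words in the letters $1,2$. When writing a word as $w=i_1\cdots i_n$, we always set $i_{n+1}=0$. For $s_1,s_2\in G$, let $w(s_1,s_2)=s_{i_n}\cdots s_{i_1}$.

A \emph{machine} is a tuple
\[\fa=(S;\,s_1,s_2;\,P_0,P_1,P_2),\]
where $s_1,s_2\in G$ and the other entries are clopen sets. For $w=i_1\cdots i_n$, let $\fa(w)$ be the set of $x\in S$ such that
\[s_{i_j}\cdots s_{i_1}x\in P_{i_{j+1}}\qquad\text{for all }0\leqslant j\leqslant n.\]
Thus one starts in $S$, may apply $s_i$ only at points of $P_i$, and must finish in $P_0$. The set $\fa(w)$ is clopen. The \emph{language} of $\fa$ is
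\[L(\fa)=\{w\in\W\mid\fa(w)\neq\varnothing\}.\]
We write $\fa|U$ for the machine obtained by replacing $S$ with $S\cap U$. Translating the sets by $g$ and conjugating the $s_i$ gives a machine $g\fa$, with $(g\fa)(w)=g\cdot\fa(w)$.

The next lemma is the key to the interpretation. To certify that two machines follow the same word, we run a small ``clock'' along both paths and write the word on the clock. Diagonal products of conjugates, such as the element $D$ below, were used for coding in Thompson's groups in~\cite{AM,Lasserre}.

\begin{lem}\label{lem:sync}
The following relation between machines $\fa,\fa'$ is uniformly definable: there is a word $w$ with $\fa(w)\cap\fa'(w)\neq\varnothing$.
\end{lem}

\begin{proof}
A \emph{clock} is an element $D\in G$ together with pairwise disjoint clopen sets $C_0,C_1,C_2$. A \emph{certificate} for $\fa$ over this clock consists of clopen sets $\Delta,R_0,R_1,R_2$ such that:
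\begin{itemize}
\item[(a)] $R_i\subseteq P_i$ and $DR_i=R_i$ for $i=0,1,2$;
\item[(b)] if $i\in\{1,2\}$ and $y\in R_i$, then $Ds_iy=s_iDy$, and $y\in C_l\Leftrightarrow s_iy\in C_l$ for $l=0,1,2$;
\item[(c)] $\Delta\subseteq\bigcup_i(C_i\cap R_i)$, and $Ds_i(\Delta\cap C_i)\subseteq\Delta$ for $i\in\{1,2\}$.
\end{itemize}
Use primes for the data belonging to $\fa'$. We claim that the relation in the lemma holds if and only if there is a clock, with certificates for both $\fa$ and $\fa'$ over it, such that
\begin{equation}\label{eq:halt}
\exists n\geqslant0\quad D^n(S\cap S'\cap\Delta\cap\Delta')\cap C_0\neq\varnothing.
\end{equation}
By~\eqref{eq:reach}, this is a first-order condition.

Suppose first that such data exist. Choose $x\in S\cap S'\cap\Delta\cap\Delta'$ whose forward $D$--orbit meets $C_0$, and let $n$ be least with $D^nx\in C_0$. Put $x_0=x$. By induction on $j\leqslant n$, we find $i_1,\ldots,i_j\in\{1,2\}$ such that the points $x_l=s_{i_l}x_{l-1}$ satisfy
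\[D^{l-1}x\in C_{i_l}\ \text{ and }\ x_{l-1}\in R_{i_l}\quad(1\leqslant l\leqslant j),\qquad D^jx_j\in\Delta.\]
Suppose that this holds for $j$. By (c), we have $D^jx_j\in C_i\cap R_i$ for some $i$, and then $x_j\in R_i$ by (a). For $1\leqslant l\leqslant j$, conditions (a) and (b) give
\[D^jx_{l-1}\in R_{i_l}\quad\text{and}\quad s_{i_l}D^jx_{l-1}=D^jx_l.\]
So by (b), the points $D^jx_0,\ldots,D^jx_j$ all lie in $C_i$. In particular, $D^jx\in C_i$. If $j<n$, then $i\neq0$. We set $i_{j+1}=i$, and obtain
\[D^{j+1}x_{j+1}=Ds_iD^jx_j\in\Delta\]
from (c). If $j=n$, then $i=0$, and so $x_n\in R_0$.

Since $R_i\subseteq P_i$, we conclude that $x\in\fa(w)$ for $w=i_1\cdots i_n$. The word $w$ depends only on $x$ and the clock, so the same argument gives $x\in\fa'(w)$.

Conversely, let $x\in\fa(w)\cap\fa'(w)$, where $w=i_1\cdots i_n$. For $0\leqslant j\leqslant n$, put $v_j=s_{i_j}\cdots s_{i_1}$ and $v_j'=s'_{i_j}\cdots s'_{i_1}$. Let $F$ be the set of all these elements, which includes $v_0=1$. By Lemma~\ref{lem:frolik}, $x$ has a clopen neighborhood $O\subseteq\fa(w)\cap\fa'(w)$ such that for all $u,v\in F$, either $uO\cap vO=\varnothing$ or $u=v$ on $O$. By Lemma~\ref{lem:free}, there are $f\in G_O$ and a nonempty clopen $Z\subseteq O$ such that $Z,fZ,\ldots,f^nZ$ are pairwise disjoint.

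Let $D$ be the product of the elements $vfv^{-1}$, taking one $v\in F$ for each distinct set $vO$. Then $Dvz=vfz$ for all $v\in F$ and $z\in O$. Define
\[Z_i=\bigcup_{j:\,i_{j+1}=i}f^jZ,\qquad C_i=\bigcup_{v\in F}vZ_i,\]
\[R_i=\bigcup_{j:\,i_{j+1}=i}v_jO,\qquad\Delta=\bigcup_{j=0}^nv_jf^jZ.\]
For $v\in F$ and $z\in O$, we have $vz\in C_l$ if and only if $z\in Z_l$. In particular, the $C_l$ are disjoint.

Condition (a) holds because $O\subseteq\fa(w)$ and $fO=O$. If $y=v_jz$ with $z\in O$ and $i_{j+1}=i\neq0$, then $s_iy=v_{j+1}z$ and $Ds_iy=v_{j+1}fz=s_iDy$. This gives (b). Finally, $v_jf^jZ\subseteq C_{i_{j+1}}\cap R_{i_{j+1}}$, and for $j<n$ the element $Ds_{i_{j+1}}$ carries this set onto $v_{j+1}f^{j+1}Z$. This gives (c).

The elements $v_j'$ give a certificate for $\fa'$ over the same clock. Since $Z\subseteq S\cap S'\cap\Delta\cap\Delta'$ and $D^nZ=f^nZ\subseteq C_0$, condition~\eqref{eq:halt} holds.
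\end{proof}

\begin{lem}\label{lem:label}
Let $(O_w)_{w\in\W}$ be pairwise disjoint nonempty clopen sets. There is a machine $\fa$ such that $\varnothing\neq\fa(w)\subseteq O_w$ for all $w$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:free} and~\ref{lem:product}, there are $u\in G$ and nonempty clopen sets $S_w$ such that for each $w$, the sets $u^jS_w$ with $0\leqslant j\leqslant|w|$ are pairwise disjoint subsets of $O_w$. Let $S=\bigvee_wS_w$. Let $P_i$ be the join of the sets $u^jS_w$, over all words $w=i_1\cdots i_n$ and all $j$ with $i_{j+1}=i$. Put $\fa=(S;u,u;P_0,P_1,P_2)$.

Clearly $S_w\subseteq\fa(w)$. The $P_i$ are pairwise disjoint and both letters act by $u$, so the sets $\fa(w)$ are pairwise disjoint. Thus $\fa(w)$ is an open subset of $S$ which misses $S_v$ for all $v\neq w$. It follows that $\fa(w)=S_w$.
\end{proof}

\subsection{Numbers and sets}
We identify $\W$ with $\N$ by reading a word as a numeral in base two with digits $1$ and $2$. Thus $\fa(n)$ makes sense for $n\in\N$, and $L(\fa)$ is a real.

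\begin{thm}\label{thm:arith}
The group $G$ uniformly interprets second-order arithmetic, in such a way that the maps
\[\fa\mapsto L(\fa),\qquad(\fa,n)\mapsto\fa(n),\qquad(g,n)\mapsto g^n\]
are uniformly definable.
\end{thm}

\begin{proof}
By topological transitivity, $L(\fa)$ meets $L(\fb)$ if and only if there are $g$ and $w$ with $(g\fa)(w)\cap\fb(w)\neq\varnothing$. This relation is uniformly definable by Lemma~\ref{lem:sync}. Every $Y\subseteq\W$ is a language: if $\fa$ is given by Lemma~\ref{lem:label} and $U=\bigvee_{w\in Y}\fa(w)$, then $L(\fa|U)=Y$.

Consequently, $L(\fa)\subseteq L(\fb)$ if and only if every language meeting $L(\fa)$ meets $L(\fb)$. So the machines, modulo a uniformly definable equivalence relation, form the full power set of $\W$ ordered by inclusion. Its atoms give a sort for $\W$, along with the membership relation. The set $\fa(w)$ is then uniformly definable, since a clopen set $U$ meets it if and only if $w\in L(\fa|U)$.

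Next, $h=w(s_1,s_2)$ if and only if for every clopen $V$, the machine $\fa=(\Omega;s_1,s_2;V,\Omega,\Omega)$ satisfies $\fa(w)=h^{-1}V$. So evaluation of words is uniformly definable. By Lemma~\ref{lem:free}, distinct words give distinct maps $G^2\to G$. Hence the two letters are definable, and so is concatenation, through the identity $(uv)(s_1,s_2)=v(s_1,s_2)\,u(s_1,s_2)$.

Since $w(g,g)=g^{|w|}$, and distinct exponents give distinct power maps, equality of length is definable. Let $\N$ be the sort of lengths. The map $(g,n)\mapsto g^n$ is definable, and addition and multiplication are defined by requiring
\[g^{m+n}=g^mg^n,\qquad g^{mn}=(g^m)^n\qquad\text{for all }g.\]
Finally, the length of a word and its $j^{th}$ letter are definable, while the number of digits of an integer and its $j^{th}$ digit are arithmetical. So the identification of $\W$ with $\N$ is uniformly definable.
\end{proof}

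\subsection{Naming group elements by reals}
A pair $p=(t,\fa)$, consisting of an element and a machine, determines a sequence of clopen sets
\[E_{\langle j,m\rangle}=t^{-j}\fa(m)\qquad(j,m\in\N).\]
For $y\subseteq\N^2$, put
\[E[y]=\bigwedge_m\ \bigvee_{n:\,(m,n)\in y}E_n.\]
We call $p$ \emph{generating} if every clopen set has the form $E[y]$. A real $z\subseteq\N^3$, with sections $z_l\subseteq\N^2$, \emph{names} $g$ with respect to $p$ if $gE_l=E[z_l]$ for all $l$. By Theorem~\ref{thm:arith}, this is a uniformly definable relation in $z$, $g$ and $p$. If $p$ is generating, then every element has a name. Moreover, no real names two elements, since the sets $gE_l$ determine the action of $g$ on every $E[y]$.

\begin{prop}\label{prop:names}
Let $G\in\cP$. There are a generating pair $p$ and a Borel map $\nu$ from $G$ to the reals such that $\nu(g)$ names $g$ for all $g$.
\end{prop}

\begin{proof}
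Suppose that $G$ has type (T). Let $(V_n)$ be a $\pi$--base, and let $t$ have no periodic points. We choose pairwise disjoint nonempty clopen sets $O_n$ and integers $j_n\geqslant0$ such that $O_n\subseteq t^{j_n}V_n$, and such that the sets $t^jO_n$ with $0\leqslant j<4^{n+1}$ are pairwise disjoint.

Given $O_m$ for $m<n$, pick $x\in V_n$. Of the $4^{n+1}$ points $t^jx$ with $0\leqslant j<4^{n+1}$, at most $4^{n-m}$ lie in $O_m$. Since $\sum_{m<n}4^{n-m}<4^{n+1}$, one of these points lies in no $O_m$. Any sufficiently small clopen neighborhood of it will serve as $O_n$.

Lemma~\ref{lem:label} gives a machine $\fa$ with $\varnothing\neq\fa(n)\subseteq O_n$. For $p=(t,\fa)$, we have $\varnothing\neq E_{\langle j_n,n\rangle}\subseteq V_n$. So every clopen set is the join of the $E_n$ it contains, and $p$ is generating. We may take
\[\nu(g)=\{(l,m,n)\mid E_n\subseteq gE_l\},\]
which is a Borel function of $g$ by Lemma~\ref{lem:closed}.

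Now suppose that $G$ has type (M). By Dye's theorem~\cite{Dye}, any two ergodic elements of $\Aut(\lambda)$ have conjugate full groups. So $G$ contains a transformation $t$ isomorphic to an irrational rotation of the circle. Let $A$ correspond to a half circle, and let $\fa=(\Omega;t,t;\Omega,A,\Omega\setminus A)$. The sets $\fa(w)$ are the cylinder sets for the forward itinerary with respect to $A$. Itineraries separate the points of the circle, so finite unions of cylinder sets are dense in the measure algebra.

Enumerate these finite unions. For a measurable set $B$, let $F_j$ be the first of them with $\lambda(F_j\mathbin{\triangle}B)<2^{-j}$. By the Borel--Cantelli Lemma,
\[B=\bigwedge_m\bigvee_{j\geqslant m}F_j.\]
Hence, for $p=(t,\fa)$, we have $B=E[y]$ for a real $y$ which is a Borel function of $B$. Applying this to $B=gE_l$, which depends continuously on $g$, we obtain $\nu$.
\end{proof}

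\section{Polish models and finite axiomatizability}\label{sec:polish}

The formulae of Section~\ref{sec:arith} can be evaluated in any group, whether or not it acts on anything. We now list finitely many of their properties, and show that in an uncountable Polish group these force the interpreted arithmetic to be standard.

\subsection{Standardness}
Let $\Phi$ be an $\mL$--sentence asserting the following.
\begin{itemize}
\item[($\Phi1$)] The formulae of Theorem~\ref{thm:arith} interpret a structure
\[(\mathbf N,\mathbf P,0,1,+,\times,\in)\]
in which $\mathbf N$ satisfies Robinson's arithmetic, elements of $\mathbf P$ are determined by their members, and any element of $\mathbf P$ which contains $0$ and is closed under successor contains all of $\mathbf N$.
\item[($\Phi2$)] For some $p$, the relation ``$z$ names $g$ with respect to $p$'' is a function from a subset of $\mathbf P$ onto the group.
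\item[($\Phi3$)] For some machine $\fa$, the sets $K_n=\{g\mid\supp g\subseteq\fa(n)\}$, for $n\in\mathbf N$, have these properties:
\begin{itemize}
\item[(a)] each $K_n$ is nontrivial, equals its double centralizer, and has trivial center, and $K_m$ commutes with $K_n$ for $m\neq n$;
\item[(b)] for every $g$, the set of $n$ such that $g$ does not centralize $K_n$ belongs to $\mathbf P$;
\item[(c)] for every $n$ there is a machine $\fb$ such that $g\mapsto L(\fb|\supp g)$ is a function from $K_n$ onto $\mathbf P$.
\end{itemize}
\end{itemize}

\begin{lem}\label{lem:Phi}
Every $G\in\cP$ satisfies $\Phi$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:arith} gives ($\Phi1$), and Proposition~\ref{prop:names} gives ($\Phi2$). For ($\Phi3$), use Lemma~\ref{lem:label} to make the sets $\fa(n)$ nonempty and pairwise disjoint. Then (a) follows from Lemma~\ref{lem:closed}, and (b) holds because $\mathbf P$ is the full power set. For (c), choose $\fb$ so that the sets $\fb(m)$ are nonempty disjoint subsets of $\fa(n)$. Given $Y\subseteq\N$, an element $g$ with support $\bigvee_{m\in Y}\fb(m)$ lies in $K_n$ and satisfies $L(\fb|\supp g)=Y$.
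\end{proof}

Rapidly convergent products are a familiar source of algebraic restrictions on Polish groups; see~\cite{Shelah03}, for example. Here they produce a code for the standard integers.

\begin{thm}\label{thm:standard}
Let $H\models\Phi$, where $H$ is an uncountable Polish group or a compact Hausdorff group. Then the structure $(\mathbf N,\mathbf P)$ interpreted in $H$ is isomorphic to $(\N,2^{\N})$.
\end{thm}

\begin{proof}
Identify $\N$ with the set of standard numerals in $\mathbf N$, and fix subgroups $K_n$ as in ($\Phi3$). Each $K_n$ is a centralizer, and so is closed.

Suppose that $H$ is an uncountable Polish group, with complete metric $d$. By ($\Phi2$) and ($\Phi3$)(c), we have $|H|\leqslant|\mathbf P|\leqslant|K_n|$. So each $K_n$ is uncountable, and hence is not discrete. For standard $n$, we may therefore choose $1\neq h_n\in K_n$ inductively so that
\[d(gh_n,g)<2^{-n}\]
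whenever $g$ is the product of a subset of $\{h_0,\ldots,h_{n-1}\}$. For every $A\subseteq\N$, the commuting partial products
\[h_{A,m}=\prod_{n\in A,\ n<m}h_n\]
then converge to an element $h_A$. If instead $H$ is compact, choose any nontrivial elements $h_n\in K_n$, and let $h_A$ be a cluster point of the sequence $(h_{A,m})_m$.

Let $k\in\mathbf N$ be arbitrary, possibly nonstandard, and let $C$ be the centralizer of $K_k$. This is a closed subgroup. If $k\notin A$, then every $h_{A,m}$ lies in $C$, and so $h_A\in C$. If $k\in A$, then $h_{A,m}\in h_kC$ for all $m>k$, and so $h_A\in h_kC$. Since $K_k$ has trivial center, $h_k\notin C$, and hence $h_A\notin C$. Thus
\[A=\{k\in\mathbf N\mid h_A\text{ does not centralize }K_k\}.\]
By ($\Phi3$)(b), every $A\subseteq\N$ belongs to $\mathbf P$. Taking $A=\N$ and applying the induction axiom in ($\Phi1$), we get $\mathbf N=\N$. It follows that $\mathbf P=2^{\N}$.
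\end{proof}

\subsection{Recognizing a presentation}
For a real $q$, let $A_q$ be the analytic set of pairs of reals coded by $q$. Let $\Iso(r)$ be the $\mL$--formula, with free variable $r$ in the sort $\mathbf P$, which says the following: $r$ is a presentation, and for some $p$ and some $q\in\mathbf P$, the relation
\[\big\{(a,g)\ \big|\ \exists z\;\big((a,z)\in A_q\text{ and $z$ names $g$ with respect to }p\big)\big\}\]
induces an isomorphism from $G_r$ onto the ambient group. Here $a$ ranges over codes for Cauchy sequences, and all statements about reals are evaluated in $(\mathbf N,\mathbf P)$.

\begin{prop}\label{prop:iso}
If $G\in\cP$ and $r$ is a presentation of $G$, then $G\models\Iso(r)$. Conversely, if $H$ is as in Theorem~\ref{thm:standard} and $H\models\Iso(r)$, then $H$ and $G_r$ are isomorphic as abstract groups.
\end{prop}

\begin{proof}
Let $p$ and $\nu$ be as in Proposition~\ref{prop:names}. The set of pairs $(a,\nu(\lim a))$, where $a$ is a Cauchy sequence for $r$ and the limit is taken in $G$, is Borel. So it equals some $A_q$, and $p,q$ witness $\Iso(r)$.

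For the converse, $(\mathbf N,\mathbf P)$ is standard by Theorem~\ref{thm:standard}. So $r$ really is a presentation, and the group $G_r$ computed inside $H$ is the true one. The formula then provides an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Finitely axiomatizable classes are definable by Lemma~\ref{lem:definable}(1). Conversely, let $\theta(r)$ define the presentations of members of $\cC$, and consider the sentence
\begin{equation}\label{eq:sentence}
\Phi\ \wedge\ \exists r\,\big(\Iso(r)\wedge\theta(r)\big).
\end{equation}
It holds in every member of $\cC$, by Lemma~\ref{lem:Phi} and Proposition~\ref{prop:iso}. Let $H$ be an uncountable Polish model of it, with witness $r$. By Theorem~\ref{thm:standard}, $\theta(r)$ is true, so $G_r\in\cC$. By Proposition~\ref{prop:iso}, $H$ is isomorphic to $G_r$, and the isomorphism is topological by Proposition~\ref{prop:unique}. So $H\in\cC$. The last assertion of the theorem follows from Lemma~\ref{lem:definable}(2).
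\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}]
The group $\Homeo(M)$ is transitive on the interior of $M$, and every ball supports uncountably many homeomorphisms. So it has type (T), and the first assertion follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:definable}(3). Likewise, there is a sentence $\psi$ axiomatizing the homeomorphism groups of compact manifolds.

By the main theorem of~\cite{KKN}, for each compact $M$ there is a sentence $\phi_M$ such that for compact $N$, we have $\Homeo(N)\models\phi_M$ if and only if $N$ is homeomorphic to $M$. Then $\psi\wedge\phi_M$ axiomatizes $\Homeo(M)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The groups in (4) have type (M). The others have type (T), where $\Aut(\Q,<)$ acts on $\R$ and the groups of tree automorphisms act on the space of ends. For the closure of the Grigorchuk group, note that each $G_U$ is infinite and compact, and hence uncountable.

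Each group in (2)--(5) has an explicit description with no real parameters; for the full group, we may use the dyadic odometer, by Dye's theorem. The same is true in (1), since every closed smooth manifold is diffeomorphic to a nonsingular real algebraic set defined by polynomials over $\Q$~\cite{GS}. Now apply Lemma~\ref{lem:definable}(4) and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Take the sentence~\eqref{eq:sentence} for the isomorphism class of $G$, and let $H$ be a compact Hausdorff model. As above, there is an abstract isomorphism $\varphi\colon H\to G$. For the injection $\pi$ in~\eqref{eq:pi}, both $\pi$ and $\pi\circ\varphi$ are Borel. Since $\pi$ takes Borel sets to Borel sets~\cite[15.1]{Kechris}, the map $\varphi$ is Borel.

If $V$ is an open identity neighborhood in $G$, then countably many translates of $\varphi^{-1}(V)$ cover $H$. So this set has positive Haar measure, and $\varphi^{-1}(V^{-1}V)$ is an identity neighborhood by the Steinhaus--Weil theorem. Thus $\varphi$ is continuous, and it is a homeomorphism by compactness.
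\end{proof}

Topological transitivity cannot be dropped from Definition~\ref{def:P}. Let $G=\Homeo(S^1)\times\Homeo(S^2)$, acting on $S^1\sqcup S^2$, and let $\Gamma$ be a countable elementary subgroup of $\Homeo(S^1)$ with the discrete topology. Direct products preserve elementary equivalence, so $\Gamma\times\Homeo(S^2)$ is an uncountable Polish model of the theory of $G$. It has a nontrivial countable normal subgroup. The group $G$ has none, since $f\mapsto[f,g]$ is injective on $G_V$ whenever $gV\cap V=\varnothing$.

\section{Constructibility, infinitary logic, and rigidity}

Under V=L, there is a well-ordering $<_L$ of the reals which is definable without parameters in second-order arithmetic~\cite{Mosch}. As in~\cite{Ajtai,HKNR}, we use it to select a least code.

\begin{proof}[Proof of Theorems~\ref{thm:L} and~\ref{thm:manifolds-L}]
Let $G\in\cP$, and let $H$ be an uncountable Polish group elementarily equivalent to $G$. Both groups satisfy $\Phi\wedge\exists r\,\Iso(r)$, so both interpret the standard model, with the true ordering $<_L$. For each $n\in\N$, there is an $\mL$--sentence saying that $n$ belongs to the $<_L$--least $r$ satisfying $\Iso(r)$. These sentences have the same truth values in $G$ and $H$, so the least such $r$ is the same in both. By Proposition~\ref{prop:iso}, we have $H\cong G_r\cong G$. This isomorphism is topological by Proposition~\ref{prop:unique}. Theorem~\ref{thm:manifolds-L} is the case $G=\Homeo(M)$.

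For types, let $\Iso(r,\bar a,\bar g)$ be obtained from $\Iso(r)$ by requiring the isomorphism to take the tuple of Cauchy sequences $\bar a$ to $\bar g$. The type of $\bar g$ determines the $<_L$--least pair $(r,\bar a)$ satisfying this formula. So if $\bar g$ and $\bar h$ have the same type, there are isomorphisms $G_r\to G$ taking one tuple $\bar a$ to $\bar g$ and to $\bar h$ respectively. Composing one with the inverse of the other gives the required automorphism. The converse is trivial.
\end{proof}

We now return to ZFC.

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
For (1), fix a presentation $r_0$ of $G$. By Theorem~\ref{thm:standard} and Propositions~\ref{prop:iso} and~\ref{prop:unique}, we may use the sentence
\[\Phi\ \wedge\ \exists r\,\Big(\Iso(r)\wedge\bigwedge_{n\in r_0}n\in r\wedge\bigwedge_{n\notin r_0}n\notin r\Big).\]

For (2), let $j\colon H_1\to H_2$ be elementary, where $\{H_1,H_2\}=\{G,H\}$. Both groups satisfy $\Phi$, and so both interpret the standard model. The map $j$ induces the identity on $\N$, and therefore on $2^{\N}$. Let $p$ witness ($\Phi2$) in $H_1$, so that $j(p)$ witnesses it in $H_2$. Any $g\in H_2$ is named by some real $z$ with respect to $j(p)$. By elementarity, $z$ names some $h\in H_1$ with respect to $p$, and then $j(h)=g$. So $j$ is an isomorphism, and Proposition~\ref{prop:unique} applies.
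\end{proof}

\section{The Baire property and symplectic tori}

The last result combines the zero-one argument of~\cite{HKNR} with a theorem of Banyaga~\cite{Banyaga}: if the symplectomorphism groups of closed symplectic manifolds $(M,\omega)$ and $(M',\omega')$ are isomorphic, then $f^*\omega'=c\,\omega$ for some diffeomorphism $f\colon M\to M'$ and some constant $c$.

\begin{proof}[Proof of Theorem~\ref{thm:symp}]
Let $Y$ be the space of translation-invariant $2$--forms on $T^4=\R^4/\Z^4$ with Pfaffian $1$. Then $Y\cong\mathrm{SL}_4(\R)/\mathrm{Sp}_4(\R)$. Since $\mathrm{Sp}_4(\R)$ is closed and noncompact, Moore's theorem~\cite{Moore} shows that $\mathrm{SL}_4(\Z)$ acts ergodically on $Y$. In particular, this action is topologically transitive.

For each sentence $\phi$, the set of $\omega\in Y$ with $\Symp(T^4,\omega)\models\phi$ is projective and $\mathrm{SL}_4(\Z)$--invariant. By $\mathsf{PBP}$ and the topological zero-one law~\cite[8.46]{Kechris}, it is meager or comeager. There are countably many sentences, so the theory of $\Symp(T^4,\omega)$ is constant on a comeager subset of $Y$.

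Suppose that $\omega,\omega'\in Y$ give isomorphic groups. Applying Banyaga's theorem and passing to cohomology, we get $A^*\omega'=c\,\omega$ for some $A\in\mathrm{GL}_4(\Z)$. Taking Pfaffians gives $c^2=\det A$, so $c=\pm1$. Hence each isomorphism class of groups arises from only countably many forms in $Y$. A comeager subset of $Y$ is uncountable, and the theorem follows.
\end{proof}

\end{document}
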